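# A factorization method without sign conditions on the scatterer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The justification of the factorization method requires the far field operator to have a sign at leading order. We remove this requirement by modifying the operator. Under a non degeneracy condition on a dense part of the boundary, we prove that a weighted average of copies of the far field operator, displaced by arbitrarily small complex rigid motions, is positive. The range of its square root locates the scatterer with any prescribed resolution, and the weight solves a convex problem that involves only the data. This gives a necessary and sufficient pointwise test in every dimension and at every wave number. It applies to mixed Dirichlet and Neumann conditions (also on one connected boundary), to mixtures of impedance operators of different orders, to impedance operators of order one, and to contrasts that change sign along the boundary. We also give a version for noisy data.

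## 1 Introduction

Kirsch's factorization method [14, 16] decides whether a point $z$ belongs to an unknown scatterer. It asks whether an explicit function $\phi_z$ lies in the range of the square root of a positive operator $F_\#$ built from the far field operator $F$. The test is pointwise, necessary and sufficient, and does not refer to the physical nature of the scatterer. Its justification does: one writes $F=H^*TH$ and needs $T$ to be coercive, up to a phase and a compact perturbation. Sound-soft and sound-hard boundaries contribute to $T$ with opposite signs, so the argument breaks down when both are present.

Chamaillard, Chaulet and Haddar [2] asked for which boundary conditions $\partial_\nu u+Zu=0$ the method is valid. They justified it, away from interior eigenvalues, when the order of $Z$ is either below one or above one on the whole boundary. They left open operators of order one and mixtures of orders, of which the mixed Dirichlet–Neumann obstacle is the classical instance. The same obstruction arises for a medium whose contrast changes sign on the boundary of its support (see [17] for a fixed sign).

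Two ways around the obstruction are known. The first masks the part of one sign by an artificial far field operator [9, 16, 4]. It requires a domain, known in advance, that separates the two parts, and so it excludes parts that touch. The second gives up the pointwise range test. The monotonicity method [7, 1, 5] treats mixed obstacles and indefinite contrasts through a search over probing domains, and the probe method [13] approaches the boundary along needles.

We show that a pointwise range test exists with no sign condition and no separating domain. We attach to each complex rigid motion $a$ an operator $F_a$, which is explicit in terms of $F$. Our main result, Theorem 4.11, states that some average of the $F_a$ over motions of size $\varepsilon$ is positive and can replace $F_\#$. Its range test recovers the scatterer with resolution $O(\varepsilon)$, and letting $\varepsilon\to0$ gives an exact characterization. The result covers both cases left open above, including a change of boundary condition along a smooth connected boundary. No wave number is excluded. The price is the parameter $\varepsilon$ and one convex problem, which does not depend on $z$. We make no claim about $F_\#$ itself, and we treat only scalar waves.

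The proof rests on a geometric observation. If one moves the scatterer in $\mathbb C^d$ until it first meets the set where a sequence of waves is large, the contact takes place at a single point and in a single direction. Contributions of opposite signs then cannot cancel. The contact can also be slid along the boundary, away from any junction. These steps are related to the theorems of Zerner and Bony [12, Theorems 9.4.7 and 8.5.9] and to Wiman–Valiron rescaling [11], but we prove all that we use. The resulting estimate is a sign-free form of Kirsch's inf-criterion [15]. For other uses of semidefinite constraints in inverse problems we refer to [10, 8].

Section 2 introduces the data and describes the method. Section 3 states the non degeneracy hypothesis and checks it for obstacles and media. Section 4 proves the coercivity estimate and the characterization. Section 5 deals with noisy data. Two elementary lemmas are proved in the appendix.

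## 2 Quick presentation of the data and of the method

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded open set with Lipschitz boundary $\Gamma$, outward normal $\nu$ and connected exterior. Fix $k>0$ and let $G_k$ be the outgoing fundamental solution of the Helmholtz equation. Far fields are normalized so that $G_k(\cdot-z)$ has the far field $\phi_z(\hat x)=e^{-ik\hat x\cdot z}$. The dot product on $\mathbb C^d$ is bilinear.

We denote by $\mathcal H$ the space of entire functions on $\mathbb C^d$ that solve $\Delta v+k^2v=0$. It contains the plane waves $e_\theta(x)=e^{ik\theta\cdot x}$ and the Herglotz waves
$$v_g=\int_{S^{d-1}}g(\theta)\,e_\theta\,ds(\theta),\qquad g\in L^2(S^{d-1}).$$
Note that $v_g(z)=(g,\phi_z)$ for real $z$.

A scatterer supported in $\overline D$ is described by a sesquilinear form $t$ on $\mathcal H$ such that
$$u^\infty(\hat x,\theta)=t(e_\theta,e_{\hat x}),\qquad |t(v,v')|\le C\|v\|_X\|v'\|_X. \tag{1}$$
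Here $u^\infty$ is the far field pattern, $X=H^1(D)$ for obstacles and $X=L^2(D)$ for media. The form is given in Section 3. The far field operator $F$ has kernel $u^\infty$, so $(Fg,h)=t(v_g,v_h)$. This is the factorization $F=H^*TH$.

Let $Y=(S,y)$, where $S$ is a complex skew-symmetric matrix and $y\in\mathbb C^d$. With the Frobenius norm for $S$, set
$$a_Y(z)=e^Sz+y,\qquad |Y|^2=|S|^2+|y|^2,\qquad M_\varepsilon=\{a_Y:\ |Y|<\varepsilon\},\quad 0<\varepsilon\le1 .$$
For $|Y|<2$, the parameter $Y$ is a holomorphic chart of the group of complex rigid motions, and $da$ denotes Lebesgue measure in this chart. If $v\in\mathcal H$, then $v\circ a\in\mathcal H$. We define $F_a$ by
$$(F_ag,h)=t(v_g\circ a,\ v_h\circ a).$$
By (1), $u^\infty$ extends holomorphically to complex directions. For $a(z)=Rz+y$, the kernel of $F_a$ is
$$e^{ik(\theta\cdot y-\hat x\cdot\bar y)}\;u^\infty\big(\bar R^{T}\hat x,\ R^{T}\theta\big).$$
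Thus $F_a$ is known from the data. For a real motion it is the far field operator of the displaced scatterer.

For a complex weight $m\in L^2(M_\varepsilon)$ we consider the compact self-adjoint operator
$$F_m=\Re\int_{M_\varepsilon}m(a)\,F_a\,da,\qquad \Re B=\tfrac12(B+B^*).$$
The method has two steps. One first finds $m$ in the closed convex set
$$\mathcal C_\varepsilon=\big\{m\in L^2(M_\varepsilon):\ (F_mg,g)\ge|(F_ag,g)|\ \text{ for all } g\text{ and all }a\in M_{\varepsilon/2}\big\}.$$
One then applies the usual test $\phi_z\in\mathcal R(F_m^{1/2})$. The main point is to prove that $\mathcal C_\varepsilon$ is not empty and that its elements dominate point evaluations in $\overline D$.

To measure the resolution, put $\kappa=1+2\max_{\overline D}|x|$. Then $|a(x)-x|\le\kappa\varepsilon$ for $a\in M_\varepsilon$ and $x\in\overline D$. Let $D^\varepsilon$ be the complement of the unbounded component of $\{x\in\mathbb R^d:\operatorname{dist}(x,D)>4\kappa\varepsilon\}$. Since the exterior of $D$ is connected, $\bigcap_\varepsilon D^\varepsilon=\overline D$.

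## 3 Analysis of the far field form for a general class of scatterers

### 3.1 Mathematical framework

Let $\mathcal N$ be the set of $\zeta\in\mathbb C^d$ with $\zeta\cdot\zeta=0$ and $|\zeta|^2=2$. Equivalently, $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are orthonormal. We write $D_{x,r}=D\setminus\overline{B(x,r)}$.

**Definition 3.1.** A sequence $v_j\in\mathcal H$ *concentrates at* $(x,\zeta)\in\Gamma\times\mathcal N$ if, for some $\lambda_j\to+\infty$,
$$\|v_j\|_X=1,\qquad \|\lambda_j^{-1}\nabla v_j-\zeta v_j\|_X\to0,\qquad \|v_j\|_{H^2(D_{x,r})}\to0\quad\text{for all }r>0 .$$
The pair $(x,\zeta)$ is *visible* if there is $\omega\in\mathbb C$ such that $\liminf\operatorname{Re}\big(\omega\,t(v_j,v_j)\big)\ge2$ for every such sequence.

The number $\omega$ may depend on the pair in any way. Our only hypothesis is the following.

**Hypothesis (H).** At each $x\in\Gamma$, one of the following holds.

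- (a) The pair $(x,\zeta)$ is visible for all $\zeta\in\mathcal N$.
- (b) $\Gamma$ is of class $C^2$ near $x$. For each unit tangent vector $\xi$ at $x$, the pair $(x,\nu(x)+i\xi)$ is a limit of visible pairs $(x',\nu(x')+i\xi')$.

For a vector $v=(v^1,\dots,v^n)\in\mathcal H^n$ we put $t[v]=\sum_it(v^i,v^i)$, and norms are summed in $\ell^2$. All constants below are independent of $n$.

**Lemma 3.2.** *If $(x,\zeta)$ is visible, there are $K,r_0>0$ such that, for all $\lambda\ge K$, all $n$ and all $v\in\mathcal H^n$,*
$$\|v\|_X^2\le\operatorname{Re}\big(\omega\,t[v]\big)+K\|\lambda^{-1}\nabla v-\zeta v\|_X^2+K\|v\|^2_{H^2(D_{x,r_0})}. \tag{2}$$

*Proof.* By summation it suffices to treat $n=1$. Suppose that (2) fails for $K=j$ and $r_0=1/j$, for every $j$, and normalize the counterexamples by $\|v_j\|_X=1$. Since $t$ is bounded, they concentrate at $(x,\zeta)$. They also satisfy $\operatorname{Re}(\omega\,t(v_j,v_j))<1$, which is a contradiction. ∎

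### 3.2 Obstacles

We use the surface formulation of [2], without its density assumption, so that Dirichlet parts are allowed. Let $V$ be a Hilbert space continuously embedded in $H^{1/2}(\Gamma)$, and let $Z:V\to V^*$ be bounded. Duality brackets are antilinear in the second argument. Let $n_e$ be the exterior Dirichlet-to-Neumann map.

An incident wave $v$ produces an outgoing field $s$ such that $U=(v+s)|_\Gamma$ belongs to $V$ and
$$\langle\partial_\nu(v+s),\varphi\rangle+\langle ZU,\varphi\rangle=0\qquad\text{for all }\varphi\in V. \tag{3}$$
Equivalently, $(Z+n_e)U=n_ev-\partial_\nu v$ in $V^*$. We assume that this problem is well posed, that is, $Z+n_e:V\to V^*$ is an isomorphism. By Rellich's lemma, as in [2, Section 3], this holds if $Z+n_e$ is Fredholm of index zero and $\operatorname{Im}\langle ZU,U\rangle\ge0$.

The maps $v\mapsto U$ and $v\mapsto s$ are then bounded on the solutions in $H^1(D)$. Green's formula for the far field [3] gives (1) with $X=H^1(D)$ and
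$$t(v,v')=\overline{\langle\partial_\nu v',s\rangle}-\langle\partial_\nu s,v'\rangle .$$

**Definition 3.3.** Let $x\in\Gamma$. In each of the following items we require the existence of $\chi\in C_c^\infty(\mathbb R^d;[0,1])$, equal to $1$ near $x$, with the stated property.

1. The point is of *Dirichlet type* if $U\mapsto\chi U$ is compact from $V$ to $H^{1/2}(\Gamma)$.
2. It is of *Neumann type* if $\varphi\mapsto\chi\varphi$ is bounded from $H^{1/2}(\Gamma)$ to $V$, and $\chi Z:V\to H^{-1/2}(\Gamma)$ is compact.
3. It is of *order one* if $\Gamma$ is smooth and item 2 holds with $\chi Z$ replaced by $\chi Z-\chi P$. Here $P$ is a classical pseudo-differential operator of order one, with principal symbol $p$.

The first two types are local versions of the two classes treated in [2].

**Proposition 3.4.** *At a point $x$ of Dirichlet or Neumann type, every pair $(x,\zeta)$ is visible. At a point of order one, $(x,\nu(x)+i\xi)$ is visible for each unit tangent vector $\xi$ with $p(x,\xi)\ne\pm1$.*

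*Proof.* Let $v_j$ concentrate at $(x,\zeta)$. Then
$$\sqrt2\,\|v_j\|_{L^2(D)}\le\|\lambda_j^{-1}\nabla v_j-\zeta v_j\|_X+\lambda_j^{-1}\to0 .$$
Hence $v_j$, $U_j$ and $s_j$ tend weakly to zero in $H^1(D)$, $V$ and $H^1$ of bounded exterior domains, respectively. Moreover $(1-\chi)v_j\to0$ in $H^2(D)$, so
$$t(v_j,v_j)=\overline{\langle\partial_\nu v_j,\chi s_j\rangle}-\langle\partial_\nu s_j,\chi v_j\rangle+o(1). \tag{4}$$
Green's formula on each side of $\Gamma$ gives
$$\langle\partial_\nu v_j,\chi v_j\rangle=1+o(1),\qquad\langle\partial_\nu s_j,\chi s_j\rangle=-\sigma_j+o(1),\qquad\sigma_j=\int_{\mathbb R^d\setminus D}\chi|\nabla s_j|^2 .$$

At a point of Dirichlet type, $\chi(v_j+s_j)\to0$ in $H^{1/2}(\Gamma)$, and (4) becomes $-1-\sigma_j+o(1)$. At a point of Neumann type, (3) shows that $\chi\partial_\nu(v_j+s_j)\to0$ in $H^{-1/2}(\Gamma)$, and (4) becomes $1+\sigma_j+o(1)$. We may take $\omega=-2$ and $\omega=2$, respectively.

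Now let $x$ be of order one, $\zeta=\nu(x)+i\xi$ and $f_j=v_j|_\Gamma$. Choose coordinates on $\Gamma$ that are orthonormal at $x$, and extend the coordinate fields to smooth fields $T_l$ on $\mathbb R^d$. We have
$$\lambda_j^{-1}T_l\cdot\nabla v_j-(T_l\cdot\zeta)v_j\to0,\qquad (T_l\cdot\zeta-i\xi_l)\,v_j\to0\qquad\text{in }H^1(D).$$
The second limit holds because the coefficient vanishes at $x$. Taking traces and localizing near $x$, we get
$$\int(1+|\eta|)\,|\lambda_j^{-1}\eta-\xi|^2\,|\widehat{f_j}(\eta)|^2\,d\eta\to0 .$$
So every microlocal defect measure [6] of $f_j$ in $H^{1/2}$ is carried by the single point $(x,\xi)$.

Let $\Lambda$ be the Dirichlet-to-Neumann map of $-\Delta+1$ in $D$, whose principal symbol is $|\xi|$. It follows that
$$Qf_j-q(x,\xi)\Lambda f_j\to0\quad\text{in }H^{-1/2}(\Gamma) \tag{5}$$
for every classical operator $Q$ of order one with principal symbol $q$. Since $v_j\to0$ in $L^2(D)$, we also have $\partial_\nu v_j-\Lambda f_j\to0$ in $H^{-1/2}(\Gamma)$ and $\langle\Lambda f_j,f_j\rangle\to1$.

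The principal symbol of $n_e$ is $-|\xi|$. Test the equation for $U_j$ with $\chi f_j$, and apply (5) to $P^*$, $n_e^*$ and $n_e$. With $p=p(x,\xi)$ this gives $(p-1)\overline{\langle\Lambda f_j,U_j\rangle}\to-2$. Therefore
$$t(v_j,v_j)=2\,\overline{\langle\Lambda f_j,U_j-f_j\rangle}+o(1)\longrightarrow2\,\frac{1+p}{1-p}\ne0 .\qquad∎$$

### 3.3 Penetrable media

Let $q\in L^\infty(D)$ with $\operatorname{Im}q\ge0$, extended by zero. The scattered field is the outgoing solution of $\Delta s+k^2(1+q)s=-k^2qv$. Then (1) holds with $X=L^2(D)$ and
$$t(v,v')=k^2\int_Dq\,(v+s)\,\overline{v'} .$$

**Proposition 3.5.** *If $q$ has a nonzero limit $q(x)$ from within $D$ at $x\in\Gamma$, then every pair $(x,\zeta)$ is visible.*

*Proof.* A concentrating sequence tends weakly to zero in $L^2(D)$, and $v\mapsto s|_D$ is compact. Hence $t(v_j,v_j)\to k^2q(x)$. ∎

**Corollary 3.6 (Examples of application).** *Hypothesis* (H) *holds for every $k>0$ in each of the following situations. In items 1 and 2, $\Gamma_0$ is any relatively open subset of $\Gamma$ such that $\Gamma$ is $C^2$ near the (possibly empty) relative boundary $\partial\Gamma_0$, and $\alpha\in L^\infty(\Gamma)$ satisfies $\operatorname{Im}\alpha\ge0$.*

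1. *Mixed conditions: $u=0$ on $\Gamma_0$ and $\partial_\nu u+\alpha u=0$ elsewhere.*
2. *A thin coating on $\Gamma_0$: $V=\{U\in H^{1/2}(\Gamma):U|_{\Gamma_0}\in H^1(\Gamma_0)\}$ and*
$$\langle ZU,\varphi\rangle=-\int_{\Gamma_0}\beta\,\nabla_\Gamma U\cdot\nabla_\Gamma\bar\varphi+\int_\Gamma\alpha U\bar\varphi,$$
*where $\beta$ is bounded, $\operatorname{Re}\beta\ge\beta_0>0$ and $\operatorname{Im}\beta\le0$.*
3. *Any well posed problem in which each component of $\Gamma$ carries an operator from one of the two classes of* [2].
4. *Order one: $\Gamma$ is smooth, $Z$ is a classical pseudo-differential operator of order one with non negative imaginary part, $p\ne|\xi|$ everywhere, and $p\ne-|\xi|$ on a dense subset of $T^*\Gamma\setminus0$.*
5. *Media: $\Gamma$ is $C^2$ and $q$ has a nonzero limit at each point of a dense subset of $\Gamma$.*

*Proof.* In items 1 and 2, $-(Z+n_e)$ is coercive up to a compact operator, so the problem is well posed. The points of $\Gamma_0$ are of Dirichlet type, those outside $\overline{\Gamma_0}$ are of Neumann type, and (b) holds on $\partial\Gamma_0$. In item 3, (a) holds everywhere.

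In item 4, the symbol $p-|\xi|$ is elliptic with non negative imaginary part. It is therefore homotopic to $i|\xi|$, the index is zero, and the problem is well posed. In items 4 and 5, (b) holds everywhere. ∎

**Remark 3.7.** Some hypothesis is needed at order one. Suppose that $k^2$ is not a Dirichlet eigenvalue, and let $-Z$ be the interior Dirichlet-to-Neumann map of the Helmholtz equation. Then $p=-|\xi|$ identically, the problem is well posed, and $F=0$.

## 4 Coercivity of the displaced far field operators

### 4.1 Function setting

The sets $\Omega_\varepsilon=\{a(x):a\in M_\varepsilon,\ x\in\overline D\}$ are open in $\mathbb C^d$, and $\overline{\Omega_\varepsilon}\subset\Omega_{\varepsilon'}$ for $\varepsilon<\varepsilon'$. For $v\in\mathcal H^n$ we put
$$\|v\|_\varepsilon=\sup_{\Omega_\varepsilon}|v|,\qquad[v]_\varepsilon=\sup_{a\in M_\varepsilon}\big|t[v\circ a]\big|^{1/2}.$$
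By (1) and Cauchy's inequalities, $[v]_\varepsilon\le C\|v\|_{\varepsilon'}$ for $\varepsilon<\varepsilon'$. Our aim is the reverse inequality. We use two lemmas that are proved in the appendix.

**Lemma 4.1.** *Let $f_j$ be holomorphic functions with values in Hilbert spaces, which may depend on $j$.*

1. *Suppose that the $f_j$ are locally uniformly bounded on a connected open set and tend to zero uniformly on a nonempty open subset. Then they tend to zero locally uniformly.*
2. *Let $\ell$ be a linear form. Suppose that, for each $L$, the $f_j$ are eventually defined for $|Y|\le L$ and $\limsup_j\sup_{|Y|\le L}\|e^{-\ell(Y)}f_j(Y)\|\le1$. Then the first and second derivatives of $e^{-\ell}f_j$ at $0$ tend to zero.*

**Lemma 4.2.** *For $x\in\mathbb R^d$, $\rho>0$, $v\in\mathcal H^n$ and $w\in\mathbb C^d$ with $|w|\le\rho/2$, one has $|v(x+w)|\le C_\rho\|v\|_{L^2(B(x,\rho))}$.*

### 4.2 Contact points

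**Definition 4.3.** A sequence $u_j\in\mathcal H^{n_j}$ has a *contact* at $(x_0,\zeta)\in\overline D\times\mathcal N$ if the following three conditions hold.

- (C1) $u_j\to0$ locally uniformly on an open set $\Omega\subset\mathbb C^d$, and there are $c,A,r>0$ such that $x+w\in\Omega$ whenever
$$x\in\overline D,\qquad w\in\mathbb C^d,\quad|w|<r,\qquad\operatorname{Re}(\zeta\cdot w)+A|w|^2<c\,|x-x_0|^2 .$$
- (C2) $|u_j(z_j)|=1$ for some $z_j\to x_0$.
- (C3) $t[u_j\circ b]\to0$ uniformly for $b$ in a neighborhood of the identity motion.

The right-hand side $c|x-x_0|^2$ says that the contact occurs at $x_0$ only. This is where complex rotations are needed.

**Lemma 4.4.** *Let $0<\varepsilon_0<\varepsilon_1<\varepsilon_2\le1$. Either there is $C$ such that*
$$\|v\|_{\varepsilon_1}\le C\big([v]_{\varepsilon_2}+\|v\|_{\varepsilon_0}\big)\qquad\text{for all $n$ and all }v\in\mathcal H^n, \tag{6}$$
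*or some sequence has a contact.*

*Proof.* Suppose that $v_j\ne0$ satisfy $[v_j]_{\varepsilon_2}+\|v_j\|_{\varepsilon_0}=o(\|v_j\|_{\varepsilon_1})$.

*Step 1: choice of a position.* Fix $\varepsilon\in(\varepsilon_1,\varepsilon_2)$ and put $\psi(a_Y)=|Y|^2-\varepsilon^2$. The function $|v_j(a(x))|\,e^{1/\psi(a)}$ attains its maximum over $M_\varepsilon\times\overline D$ at some point $(a_j,x_j)$. Normalize $v_j$ so that $|v_j(a_j(x_j))|=1$, and put $\delta_j=-\psi(a_j)>0$. Then
$$|v_j(a(x))|\le\exp\Big(-\frac1{\psi(a)}-\frac1{\delta_j}\Big)\qquad\text{on }M_\varepsilon\times\overline D. \tag{7}$$

Thus the $v_j$ are locally uniformly bounded in $\Omega_\varepsilon$. In particular $\|v_j\|_{\varepsilon_1}$ is bounded, so $[v_j]_{\varepsilon_2}\to0$ and $\|v_j\|_{\varepsilon_0}\to0$. Each component of $\Omega_\varepsilon$ meets $\Omega_{\varepsilon_0}$, and Lemma 4.1(1) gives $v_j\to0$ locally uniformly in $\Omega_\varepsilon$. This forces $\delta_j\to0$.

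After extraction, $a_j\to a_*\in\partial M_\varepsilon$ and $x_j\to x_0$. The sequence $u_j=v_j\circ a_*$ tends to zero locally uniformly on $\Omega=a_*^{-1}(\Omega_\varepsilon)$. It satisfies (C2), and it satisfies (C3) because $\varepsilon<\varepsilon_2$.

*Step 2: the normal is a null vector.* Uniformly for $a$ near $a_*$,
$$\psi(a\circ a_Y)=\psi(a)+\operatorname{Re}\ell_a(Y)+O(|Y|^2), \tag{8}$$
where the complex linear form $\ell_a$ depends continuously on $a$, and $\ell:=\ell_{a_*}\neq0$. With $\lambda_j=\delta_j^{-2}$, it follows that
$$-\frac1{\psi(a_j\circ a_{Y/\lambda_j})}-\frac1{\delta_j}\longrightarrow\operatorname{Re}\ell(Y)\qquad\text{locally uniformly in }Y. \tag{9}$$
Put $\tilde v_j=v_j\circ a_j$, so that $|\tilde v_j(x_j)|=1$. By (7) and (9), Lemma 4.1(2) applies to $Y\mapsto\tilde v_j(a_{Y/\lambda_j}(x_j))$. The first derivatives give
$$\lambda_j^{-1}(Sx_j+y)\cdot\nabla\tilde v_j(x_j)-\ell(S,y)\,\tilde v_j(x_j)\to0 .$$
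Write $\ell(0,y)=\zeta'\cdot y$. Taking $S=0$ gives $\lambda_j^{-1}\nabla\tilde v_j(x_j)-\zeta'\tilde v_j(x_j)\to0$. A general $S$ then gives $\ell(S,y)=\zeta'\cdot(Sx_0+y)$, so $\zeta'\ne0$.

The second derivatives in $y$ give $\lambda_j^{-2}\Delta\tilde v_j(x_j)-(\zeta'\cdot\zeta')\tilde v_j(x_j)\to0$. Since $\Delta\tilde v_j=-k^2\tilde v_j$, we obtain $\zeta'\cdot\zeta'=0$. Hence $\zeta'=\tau\zeta$ with $\tau>0$ and $\zeta\in\mathcal N$.

*Step 3: proof of* (C1). Let $x\in\overline D$ and $h=x-x_0$, and let $w\in\mathbb C^d$ be small. For a small $\sigma>0$, take
$$S=\sigma(\bar\zeta h^T-h\bar\zeta^T),\qquad y=x+w-e^Sx .$$
Then $a_Y(x)=x+w$, $|Y|\le C(|w|+\sigma|h|)$ and $Sx_0+y=w-Sh+O(|S|^2)$.

The vector $h$ is real, and $\operatorname{Re}\zeta$, $\operatorname{Im}\zeta$ are orthonormal. So $|\zeta\cdot h|\le|h|$ and
$$\zeta\cdot Sh=\sigma\big(2|h|^2-|\zeta\cdot h|^2\big)\ge\sigma|h|^2 .$$
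By (8),
$$\psi(a_*\circ a_Y)\le\tau\big(\operatorname{Re}(\zeta\cdot w)-\sigma|h|^2\big)+C\big(|w|^2+\sigma^2|h|^2\big).$$
Fix $\sigma$ small enough. The right-hand side is then negative when $\operatorname{Re}(\zeta\cdot w)+(C/\tau)|w|^2<\frac\sigma2|h|^2$. In that case $a_*\circ a_Y\in M_\varepsilon$, and so $x+w\in\Omega$. ∎

The next lemma slides a contact along the boundary.

**Lemma 4.5.** *Suppose that a sequence has a contact at $(x_0,\zeta_0)$. Then $x_0\in\Gamma$. If $\Gamma$ is $C^2$ near $x_0$, then $\zeta_0=\nu(x_0)+i\xi_0$ with $\xi_0$ a unit tangent vector. In that case, for every $(x_1,\xi_1)$ in the unit tangent bundle close enough to $(x_0,\xi_0)$, some sequence has a contact at $(x_1,\zeta_1)$, where $\zeta_1=\nu(x_1)+i\xi_1$.*

*Proof.* By (C2), $x_0\notin\Omega$. Taking $w=x_0-x$ in (C1) gives
$$\operatorname{Re}\zeta_0\cdot(x-x_0)\le A|x-x_0|^2\qquad\text{for }x\in\overline D\text{ near }x_0 .$$
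So $x_0\in\Gamma$, and $\operatorname{Re}\zeta_0=\nu(x_0)$ if $\Gamma$ is $C^2$ near $x_0$.

Choose a real motion $b$, with rotation part $R$, such that $b(x_1)=x_0$ and $R\zeta_1=\zeta_0$. We can arrange that $b$ tends to the identity as $(x_1,\xi_1)\to(x_0,\xi_0)$. Let $\sigma>0$. We claim that, for $(x_1,\xi_1)$ close enough, each $x'\in\overline D$ satisfies
$$b(x')=x+e,\qquad x\in\overline D,\quad|e|\le\sigma\rho^2,\qquad\text{where }\rho=|x'-x_1|=|b(x')-x_0|. \tag{10}$$
Indeed, in a fixed neighborhood of $x_0$, the sets $\overline D$ and $b(\overline D)$ lie below two graphs over their common tangent plane. Both graphs vanish to first order at $x_0$, and their difference tends to zero in $C^2$. This gives (10) in that neighborhood. Elsewhere $\rho$ is bounded below, and we take $x=x'$.

For $w'\in\mathbb C^d$ we have $b(x'+w')=x+w$ with $w=e+Rw'$, and
$$\operatorname{Re}(\zeta_0\cdot w)+A|w|^2\le\operatorname{Re}(\zeta_1\cdot w')+2A|w'|^2+\sigma\rho^2+2A\sigma^2\rho^4 .$$
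Take $\sigma$ so small that, for all $\rho\le\operatorname{diam}D$, the last two terms add up to at most $c\rho^2/8$, $|e|<r/2$ and $|e|\le\rho/2$. Then $|x-x_0|\ge\rho/2$. Hence $u_j\circ b$ satisfies (C1) at $(x_1,\zeta_1)$, with the open set $b^{-1}(\Omega)$ and the constants $c/8$, $2A$, $r/2$. Conditions (C2) and (C3) are inherited because $b$ is close to the identity. ∎

**Lemma 4.6.** *No sequence has a contact at a visible pair.*

*Proof.* Let $u_j$ have a contact at the visible pair $(x_0,\zeta)$, and let $K,r_0$ be given by Lemma 3.2. Consider the ball
$$W=\{w\in\mathbb C^d:\psi(w)<0\},\qquad\psi(w)=\operatorname{Re}(\zeta\cdot w)+2A|w|^2-\eta .$$
We may increase $A$ in (C1). So we can choose $A$ large, and then $\eta>0$ small, such that $\overline W\subset\{|w|<r\}$, (C3) applies to the translations by elements of $\overline W$, and
$$\eta<c\,r_0^2,\qquad16KA\eta<1. \tag{11}$$

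Put $N_j(w)=\|u_j(\cdot+w)\|_X$, and let $w_j$ maximize $N_j(w)e^{1/\psi(w)}$ over $W$. Since $x_0\in\Gamma$, there is a real $w^0\in W$ with $x_0-w^0\in D$. By (C2) and Lemma 4.2, $N_j(w^0)$ is bounded below for large $j$. Hence so is $N_j(w_j)$.

The functions $f_j(w)=u_j(\cdot+w)/N_j(w_j)$ are holomorphic with values in $X^{n_j}$. With $\delta_j=-\psi(w_j)$, they satisfy
$$\|f_j(w)\|_X\le\exp\Big(-\frac1{\psi(w)}-\frac1{\delta_j}\Big)\quad\text{on }W,\qquad\|f_j(w_j)\|_X=1 .$$
If $w\in\overline W$ and $\operatorname{Re}(\zeta\cdot w)+A|w|^2<0$, then $\overline D+w\subset\Omega$, so $f_j\to0$ uniformly near $w$. This has two consequences.

First, $f_j\to0$ locally uniformly in $W$, by Lemma 4.1(1). So after extraction $w_j\to w_*\in\partial W$. Second,
$$0\le\operatorname{Re}(\zeta\cdot w_*)+A|w_*|^2=\eta-A|w_*|^2. \tag{12}$$

Let $g_j=f_j(w_j)$, $\lambda_j=\delta_j^{-2}$ and $\zeta'=\zeta+4A\bar w_*$. As in (9),
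$$-\frac1{\psi(w_j+y/\lambda_j)}-\frac1{\delta_j}\to\operatorname{Re}(\zeta'\cdot y)\qquad\text{locally uniformly in }y .$$
Lemma 4.1(2) gives $\|\lambda_j^{-1}\nabla g_j-\zeta'g_j\|_X\to0$. Together with (12), this yields
$$\|\lambda_j^{-1}\nabla g_j-\zeta g_j\|_X^2\to16A^2|w_*|^2\le16A\eta .$$

By (11), (12) and (C1), $x+w_*\in\Omega$ whenever $x\in\overline D$ and $|x-x_0|\ge r_0$. Hence $g_j\to0$ in $H^2(D_{x_0,r_0})$. Finally, $t[g_j]\to0$ by (C3). Inequality (2) applied to $g_j$ gives $1\le16KA\eta$ in the limit, contrary to (11). ∎

**Corollary 4.7.** *Under* (H), *estimate* (6) *holds for all $0<\varepsilon_0<\varepsilon_1<\varepsilon_2\le1$.*

*Proof.* Otherwise Lemma 4.4 produces a contact. By (H) and Lemma 4.5, there is then a contact at a visible pair. This contradicts Lemma 4.6. ∎

### 4.3 The coercivity estimate

It remains to remove the last term of (6). In the classical theory, this is the stage at which interior eigenvalues must be excluded. Here the rotations make that unnecessary.

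**Theorem 4.8.** *Assume* (H) *and let $0<\varepsilon_1<\varepsilon_2\le1$. There is $C$ such that*
$$\|v\|_{\varepsilon_1}\le C\,[v]_{\varepsilon_2}\qquad\text{for all $n$ and all }v\in\mathcal H^n .$$

*Proof.* Suppose that $\|v_j\|_{\varepsilon_1}=1$ and $[v_j]_{\varepsilon_2}\to0$. Fix $\varepsilon_1<\varepsilon_3<\varepsilon_4<\varepsilon_5<\varepsilon_2$. By Corollary 4.7, $\|v_j\|_{\varepsilon_5}$ is bounded. The functions
$$\Phi_j(a,b)=\sum_it(v_j^i\circ a,\ v_j^i\circ b)$$
are therefore locally uniformly bounded on $M_{\varepsilon_5}\times M_{\varepsilon_5}$. They are holomorphic in $a$ and antiholomorphic in $b$, and they tend to zero on the diagonal. A function of this kind that vanishes on the diagonal vanishes identically. By Montel's theorem, $\Phi_j\to0$ locally uniformly with all derivatives.

Let $\mathcal A$ be the unital algebra generated by the vector fields $(Sz+y)\cdot\nabla$. It preserves $\mathcal H$. For $Q\in\mathcal A$, the function $(Qv)\circ a$ is obtained from $v\circ a$ by a holomorphic differential operator in $a$. Hence
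$$[Qv_j]_{\varepsilon_4}\to0\qquad\text{for each }Q\in\mathcal A .$$

The formula $\|Q\|_*=\limsup_j\|Qv_j\|_{\varepsilon_1}$ defines a finite seminorm on $\mathcal A$, with $\|1\|_*=1$. For a generator $L$, Cauchy's inequalities and Corollary 4.7 give
$$\|LQv_j\|_{\varepsilon_1}\le C\|Qv_j\|_{\varepsilon_3}\le C'\big([Qv_j]_{\varepsilon_4}+\|Qv_j\|_{\varepsilon_1}\big),$$
with constants independent of $Q$. So $\|LQ\|_*\le C'\|Q\|_*$. Thus the generators act by bounded operators on the nonzero normed space $E=\mathcal A/\{Q:\|Q\|_*=0\}$.

For $2\le l\le d$, let $L=z_1\partial_l-z_l\partial_1$ and $P_\pm=\partial_1\pm i\partial_l$. Then $[L,P_\pm^N]=\pm iNP_\pm^N$ for every $N$. In the operator norm of $E$ this gives $N\|P_\pm^N\|\le2\|L\|\,\|P_\pm^N\|$, so $P_\pm$ are nilpotent on $E$. The derivatives commute, so all the $\partial_l$ are nilpotent on $E$, and so is $\Delta$. But $\Delta=-k^2$ on $E$, because $Qv_j\in\mathcal H^{n_j}$. This is a contradiction. ∎

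### 4.4 Characterization of the scatterer using $F_m$

We proved Theorem 4.8 for vectors of waves because this provides the convexity used in the next lemma.

**Lemma 4.9.** *Under* (H), *the set $\mathcal C_\varepsilon$ is not empty.*

*Proof.* Fix $\varepsilon/2<\varepsilon_0<\varepsilon_1<\varepsilon_2<\varepsilon$. Put $J_i(v)=\int_{\Omega_{\varepsilon_i}}|v|^2$, with Lebesgue measure on $\mathbb C^d$. Consider the functions $a\mapsto t[v\circ a]$, where $n\ge1$, $v\in\mathcal H^n$ and $J_1(v)=1$.

They form a convex subset of $C(\overline{M_{\varepsilon_2}})$, as one sees by concatenating $\sqrt\vartheta\,v$ and $\sqrt{1-\vartheta}\,v'$ for $\vartheta\in[0,1]$. By Theorem 4.8, this set is at a positive distance from $0$. The Hahn–Banach theorem and homogeneity provide a complex measure $\mu$ on $\overline{M_{\varepsilon_2}}$ such that
$$\operatorname{Re}\int t[v\circ a]\,d\mu(a)\ge J_1(v)\qquad\text{for all }v\in\mathcal H .$$

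Apply this to $v\circ b$, for $b$ near the identity. Motions preserve Lebesgue measure and $b(\Omega_{\varepsilon_1})\supset\Omega_{\varepsilon_0}$, so $J_1(v\circ b)\ge J_0(v)$. Now average in $b$ against a continuous probability density with small support. This replaces $\mu$ by a convolution, which has a continuous density $m$ with compact support in $M_\varepsilon$. We obtain
$$(F_mg,g)\ge J_0(v_g)\qquad\text{for all }g .$$
Since $\varepsilon/2<\varepsilon_0$, we have $[v]^2_{\varepsilon/2}\le CJ_0(v)$. Hence $Cm\in\mathcal C_\varepsilon$. ∎

**Lemma 4.10.** *Let $z\in\mathbb R^d$. If $|v_g(z)|\le C[v_g]_\varepsilon$ for all $g$, then $z\in D^\varepsilon$.*

*Proof.* Let $\mathcal U$ be the real $4\kappa\varepsilon$-neighborhood of $D$. By (1), Cauchy's inequalities and Lemma 4.2, $[v]_\varepsilon\le C\|v\|_{L^2(\mathcal U)}$. So there is $f\in L^2(\mathcal U)$ with $v_g(z)=\int_{\mathcal U}fv_g$ for all $g$.

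This says that $G_k(\cdot-z)$ and $G_k*f$ have the same far field. Suppose that $z\notin D^\varepsilon$. By Rellich's lemma and unique continuation [3], the two functions coincide on a punctured neighborhood of $z$. This is impossible, since only the first is singular at $z$. ∎

We can now state the main result. We write $\phi_z\otimes\phi_z$ for the operator $g\mapsto(g,\phi_z)\phi_z$.

**Theorem 4.11.** *Let $d\ge2$ and $k>0$, and assume* (H). *In particular, the scatterer may be any of those in Corollary 3.6.*

1. *For each $\varepsilon\in(0,1]$, the closed convex set $\mathcal C_\varepsilon$, which depends only on the far field data, is not empty. For every $m\in\mathcal C_\varepsilon$, the operator $F_m$ is positive and injective, and*
$$\overline D\ \subset\ \big\{z\in\mathbb R^d:\ \phi_z\in\mathcal R(F_m^{1/2})\big\}\ \subset\ D^\varepsilon .$$
2. *Let $F_{\natural,\varepsilon}$ be the operator $F_m$ given by the element of least norm in $\mathcal C_\varepsilon$. Then*
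$$z\in\overline D\iff\phi_z\in\mathcal R\big(F_{\natural,\varepsilon}^{1/2}\big)\ \text{ for all }\varepsilon\in(0,1].$$
3. *A point $z$ belongs to $\overline D$ if and only if, for every $\varepsilon\in(0,1]$, there is $m\in L^2(M_\varepsilon)$ with $F_m\ge\phi_z\otimes\phi_z$.*

*Proof.* For a non negative operator $B$, one has $\phi_z\in\mathcal R(B^{1/2})$ if and only if $|v_g(z)|^2\le C(Bg,g)$ for some $C$ and all $g$.

The set $\mathcal C_\varepsilon$ is not empty by Lemma 4.9. For $m\in\mathcal C_\varepsilon$, Theorem 4.8 gives
$$\sup_{\overline D}|v_g|^2\le\|v_g\|^2_{\varepsilon/4}\le C[v_g]^2_{\varepsilon/2}\le C\,(F_mg,g). \tag{13}$$
This proves the first inclusion. It also proves injectivity, since a Herglotz wave that vanishes on $D$ has zero density.

For any $m\in L^2(M_\varepsilon)$ we have $(F_mg,g)\le\|m\|_{L^1}[v_g]_\varepsilon^2$. Lemma 4.10 then gives the second inclusion. Items 2 and 3 follow from these two estimates and from $\bigcap_\varepsilon D^\varepsilon=\overline D$. ∎

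**Remark 4.12.** In particular, the far field pattern at one wave number determines $\overline D$ among all scatterers satisfying (H). The $C^2$ regularity in (H) is used only in Lemma 4.5. Our proof does not cover a change of boundary condition located exactly at an edge or a corner, because the contact cannot be slid away from such a point.

## 5 Regularization for noisy data

### 5.1 Computation of the displaced operators

Complex rotations involve an analytic continuation of the data, but this continuation is nearly stable. Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$. Let $\rho_l(S)$ be the map $g\mapsto g(e^S\cdot)$ on harmonic polynomials of that degree, and let $E_y$ be multiplication by $e^{ik\theta\cdot y}$. Then
$$F_{a_Y}=E_y^*\Big(\sum_{l,l'}\rho_{l'}(S)^*\,\Pi_{l'}F\,\Pi_l\,\rho_l(S)\Big)E_y ,$$
where $\rho_l(S)$ is extended by zero to the other degrees.

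For $|Y|\le1$ we have $\|\rho_l(S)\|\le e^{Cl}$. Taylor's formula for $e_\theta$ and (1) give $\|\Pi_{l'}F\Pi_l\|\le C^{l+l'+1}/(l!\,l'!)$. Suppose that $F$ is known up to an error $\eta$ in operator norm. Truncating the sum at degree $L$ then gives $F_a$ up to $C^{L+1}(\eta+1/L!)$. For the least $L$ with $L!\ge1/\eta$, this error is $\eta^{1-o(1)}$ as $\eta\to0$.

### 5.2 A convex indicator function

Fix $\varepsilon$, and let $a\mapsto F_a^\delta$ be measurable with $\|F^\delta_a-F_a\|\le\delta$ on $M_\varepsilon$. Define $F_m^\delta$ from $F_a^\delta$ as before, and put
$$I_\delta(z)=\inf\big\{\tau:\ \text{there is $m$ with }\|m\|_{L^1}\le\tau\text{ and }F_m^\delta+\tau\delta I\ge\phi_z\otimes\phi_z\big\}.$$
The constraints are convex in $(m,\tau)$. If $F_a^\delta$ has finite rank and takes finitely many values, this is a finite dimensional semidefinite program.

**Proposition 5.1.** *Assume* (H). *Then $I_\delta$ is bounded on $\overline D$, uniformly in $\delta$. For $z\notin D^\varepsilon$, one has $I_\delta(z)\to\infty$ as $\delta\to0$.*

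*Proof.* By (13), there is a single $m$ with $F_m\ge\phi_z\otimes\phi_z$ for all $z\in\overline D$. Since $\|F_m^\delta-F_m\|\le\delta\|m\|_{L^1}$, we get $I_\delta\le\|m\|_{L^1}$ on $\overline D$.

Conversely, suppose that $I_\delta(z)<\tau$ along a sequence $\delta\to0$. Then $|v_g(z)|^2\le\tau\big([v_g]_\varepsilon^2+2\delta\|g\|^2\big)$ for each $g$. Let $\delta\to0$ and apply Lemma 4.10. ∎

We have not tested this indicator numerically.

## Appendix

*Proof of Lemma 4.1.* (1) Suppose that $\|f_j(z_j)\|\ge c>0$ along a subsequence, with $z_j$ converging to a point $z$ of the open set. Pair $f_j$ with the unit vector $f_j(z_j)/\|f_j(z_j)\|$. This gives a normal family of scalar functions. Any limit vanishes on an open subset, hence identically. But its modulus at $z$ is at least $c$, which is a contradiction.

(2) Apply Cauchy's inequalities on the ball of radius $L$. The upper limit of the norm of a derivative of order $q\ge1$ at $0$ is at most $C_qL^{-q}$. Now let $L\to\infty$. ∎

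*Proof of Lemma 4.2.* It suffices to treat $n=1$ and sum the squares. Let $\chi\in C_c^\infty(B(x,\rho))$ equal $1$ on $B(x,0.9\rho)$. For real $w$ with $|w|\le\rho/2$,
$$v(x+w)=-\int G_k(x+w-y)\,\big(2\nabla\chi\cdot\nabla v+v\,\Delta\chi\big)(y)\,dy .$$
The function $G_k(z)$ is a holomorphic function of $z\cdot z$ in the right half-plane. For $|y-x|\ge0.9\rho$ and complex $w$ with $|w|\le\rho/2$, we have
$$\operatorname{Re}\big((x+w-y)\cdot(x+w-y)\big)=|x-y+\operatorname{Re}w|^2-|\operatorname{Im}w|^2>0,$$
because $|\operatorname{Re}w|+|\operatorname{Im}w|\le\rho/\sqrt2$. So the formula extends to these $w$ by analytic continuation. We conclude by integrating the term in $\nabla v$ by parts and using the Cauchy–Schwarz inequality. ∎
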